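\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{propa}{Proposition A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Strong law and lower large deviations for\\ branching Brownian motion under soft killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching Brownian motion in $\R^d$ that is killed by a Poissonian potential and branches only where the potential vanishes. \"Oz proved a quenched weak law of large numbers for its mass when $d\ge2$, conditional on survival. We prove the strong law in every dimension $d\ge1$, and we identify the logarithm of the probability of a deviation from it up to a factor $1+o(1)$. The decay is unexpectedly slow, because the process can hide in rare, nearly critical clearings. For convex traps the probability is $\exp(-t^{\gamma+o(1)})$ in $d=1$, with an identified $\gamma\in(1/2,1)$. It is $\exp(-te^{-(\kappa+o(1))\sqrt{\log t\,\log\log\log t}})$ in $d=2$, with an explicit $\kappa$, and $\exp(-te^{-\Theta(\sqrt{\log t/\log\log t})})$ in $d\ge3$.

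\medskip\noindent\emph{Keywords:} branching Brownian motion, Poissonian traps, soft killing, strong law, large deviations.
\end{abstract}

\section{Introduction}

A branching Brownian motion (BBM) among soft Poissonian obstacles either dies out or grows almost as fast as it would without obstacles. \"Oz \cite{Oz23} found the first correction to the growth rate, in the sense of convergence in probability and for $d\ge2$. Among the problems left open there are the case $d=1$, almost sure convergence, and the decay rate of the probability of an atypically small mass (Problems 1, 2 and 4). We treat the three together, by reducing the last one to a spectral problem for the linearization of the equation satisfied by the survival probability.

\subsection{The model}

Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let $B_r=B(0,r)$.

\textbf{1. Trap field.} Let $\omega=\sum_i\delta_{x_i}$ be a Poisson point process in $\R^d$ with intensity $\nu>0$ and law $\PP$. Let $W\ge0$ be bounded and measurable, vanish outside $B_a$, and satisfy $\|W\|_1>0$. Fix $\beta>0$ and put
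\[
V(x)=\sum_iW(x-x_i),\qquad K=\{V>0\},\qquad b=\beta\one_{K^c},\qquad \xi=b-V .
\]
A \emph{clearing} is a ball contained in $K^c$.

\textbf{2. Branching Brownian motion.} Given $\omega$, particles move as independent Brownian motions. A particle at $x$ splits in two at rate $b(x)$ and dies at rate $V(x)$. We write $P_x^\omega$ for the law of the process started from one particle at $x$, and $N_t$ for the number of particles at time $t$. Let $S=\{N_t\ge1\text{ for all }t\}$ and
\[
u(x)=P^\omega_x(S),\qquad P^\omega=P_0^\omega,\qquad \widehat P^\omega=P^\omega(\,\cdot\mid S).
\]
A single Brownian motion $X$ started at $x$ has law $\mathbf P_x$, and $\tau_L$ is its exit time from $B_L$.

\subsection{History}

The first moment of $N_t$ is governed by Sznitman's theory of Brownian survival among Poissonian obstacles \cite{Sz}. Engl\"ander \cite{En} proved a quenched weak law for mild obstacles, which slow the branching but do not kill. \"Oz \cite{Oz21} upgraded it to a strong law through upper bounds on deviation probabilities. He then proved the weak law under soft killing for $d\ge2$ \cite{Oz23}, and a strong law for a branching random walk among hard Bernoulli traps in $\mathbb Z^d$, $d\ge2$ \cite{Oz25}. We know of no matching bounds on deviation probabilities for these models. Related qualitative questions on local and global survival are studied by Rossi and Tough \cite{RT}.

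Several ideas below are borrowed. Lemma~\ref{growth} follows the strategy of \cite{En,Oz21,Oz23}: multiply in a small clearing, then colonize a large one. The skeleton of immortal particles is classical; see \cite{HHK}. Delayed growth is the known cause of lower deviations for Galton--Watson processes in the Schr\"oder case \cite{FW}. Slow relaxation due to rare regions is known in physics as a Griffiths effect \cite{Vo}. We also use Agmon's method \cite{Ag} and an estimate in the spirit of Wegner's \cite{We}.

\subsection{Outline}

Section 2 states the results. Section 3 contains the skeleton identities and a Hardy-type inequality. Section 4 prepares the almost sure environment. Section 5, the core of the paper, estimates a principal eigenvalue. The theorems are proved in Section 6, and Section 7 lists what remains open.

\section{Main results}

Let $\omega_d$ be the volume of $B_1$, and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $B_1$. Put
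\[
R_0=\Big(\frac d{\nu\omega_d}\Big)^{1/d},\qquad c_*=c(d,\nu)=\frac{\lambda_d}{R_0^2},\qquad \sigma_t=\frac t{(\log t)^{2/d}},\qquad D_t=\frac{\log N_t-\beta t}{\sigma_t}+c_* .
\]
Theorem 1 of \cite{Oz23} says that $D_t\to0$ in $\widehat P^\omega$-probability when $d\ge2$.

\begin{theorem}[Quenched SLLN, $d\ge1$]\label{T1}
For every $d\ge1$ and $\PP$-a.e.\ $\omega$,
\[
\lim_{t\to\infty}(\log t)^{2/d}\Big(\frac{\log N_t}t-\beta\Big)=-c(d,\nu)\qquad \widehat P^\omega\text{-almost surely}.
\]
\end{theorem}

To state the rate of convergence, let $p_s(x,y)$ be the kernel of $e^{-sH}$, where
\[
H=-\tfrac12\Delta-\xi+2bu,\qquad\text{and put}\qquad \Gamma(s)=\Gamma^\omega(s)=-\tfrac12\log p_{2s}(0,0).
\]

\begin{theorem}[Exact logarithmic rate]\label{T2}
Let $d\ge1$. For $\PP$-a.e.\ $\omega$ and every $\varepsilon>0$, as $t\to\infty$,
\[
\widehat P^\omega(D_t<-\varepsilon)=\exp\big[-(1+o(1))\,\Gamma(\varepsilon\sigma_t/\beta)\big].
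\]
The same formula holds for $\widehat P^\omega(|D_t|>\varepsilon)$. Moreover, there is $c>0$ such that $\Gamma(s)\ge s^c$ for large $s$.
\end{theorem}

We next evaluate $\Gamma$. Write $\log_2=\log\log$ and $\log_3=\log\log\log$.

For $d=1$, start at the first point to the right of $0$ at which a component of $\overline K$ begins. Solve $\frac12y''+\xi y=0$ from there, with $y=1$ and $y'=0$. Let $Y$ be the supremum of $y'$ up to the first zero of $y$.

For $d=2$, put
\[
\psi_2(s)=\sqrt{\log s\,\log_3s},\qquad \kappa_-=\kappa_+=\sqrt{\|W\|_1/(4\pi)} .
\]
For $d\ge3$, put $\psi_d(s)=\sqrt{\log s/\log_2s}$, $\kappa_-=\kappa(r_\beta+9a)$ and $\kappa_+=\kappa(r_\beta)$. Here
\[
r_\beta=\sqrt{\lambda_d/\beta},\qquad \kappa(r)=\Big(\frac{\|W\|_1}{2(d-2)\omega_dr^{d-2}}\Big)^{1/2}.
\]

\begin{theorem}[Size of the rate]\label{T3}
Suppose that the trap $\{W>0\}$ is convex.
\begin{enumerate}
\item[(i)] If $d=1$, the limit $\alpha=-\lim_{s\to\infty}\log\PP(Y\ge s)/\log s$ exists in $(0,\infty)$, and $\PP$-a.s.
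\[
\Gamma(s)=s^{1-\frac1{2+4\alpha}+o(1)} .
\]
\item[(ii)] If $d\ge2$, then $\PP$-a.s.
\[
s\,e^{-(\kappa_++o(1))\psi_d(s)}\le\Gamma(s)\le s\,e^{-(\kappa_-+o(1))\psi_d(s)} .
\]
The first inequality does not require convexity.
\end{enumerate}
For each $\varepsilon>0$, the same estimates with $s=t$ hold for $-\log\widehat P^\omega(D_t<-\varepsilon)$ and for $-\log\widehat P^\omega(|D_t|>\varepsilon)$.
\end{theorem}

\begin{remark}[The mechanism]
The event $\{D_t<-\varepsilon\}$ amounts to delaying growth until time $T=\varepsilon\sigma_t/\beta$. Forbidding the initial particle to branch costs $e^{-cT}$, which is far from optimal. It is cheaper to enter a bounded clearing whose local growth rate is about $-\delta$, enclosed by a wall of traps that is crossed with probability $\delta^2$. There a population of size about $1/\delta$ can persist without spreading, at a cost of order $\delta$ per unit time. Unlike the law of large numbers, the rate therefore depends on $W$. In the plane, its constant depends on neither $\beta$ nor $\nu$.
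\end{remark}

\section{Preparations}

The letters $c,C$ denote positive constants. They are deterministic, except in Lemma~\ref{Gam} and Section 6. How large is ``large'' may depend on $\omega$.

Let $q\ge-\beta$ be a locally bounded potential. The heat kernel of $-\frac12\Delta+q$ is at most $e^{\beta s}$ times the Gaussian kernel. So if $\lambda$ is its principal Dirichlet eigenvalue in $B_L$, and $\phi$ is the $L^2$-normalized eigenfunction, then for $s\ge1$
\begin{equation}\label{semi}
\mathbf E_x\big[e^{-\int_0^sq(X_r)dr};\tau_L>s\big]\le CL^{d/2}e^{-(s-1)\lambda},\qquad \|\phi\|_\infty\le Ce^\lambda .
\end{equation}
With $L_t=t\log t$, we also have for large $t$
\begin{equation}\label{exit}
e^{\beta t}\,\mathbf P_0(\tau_{L_t}\le t)\le e^{-t\log t}.
\end{equation}

\begin{propa}[{\cite[Section 4.4]{Sz}}]
Let $d\ge1$. Almost surely, the principal Dirichlet eigenvalue of $-\frac12\Delta+V$ in $(-L,L)^d$ is $(c_*+o(1))(\log L)^{-2/d}$ as $L\to\infty$.
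\end{propa}

\subsection{Growth in a clearing}

Fix $R_*\ge2$ with $\lambda_d/R_*^2\le\beta/2$. Call $z$ a \emph{good point} if $B(z,R_*)$ is a clearing.

\begin{lemma}\label{ball}
There is $c_1>0$ with the following property. Suppose that $B(z,R)$ is a clearing, $R\ge R_*$, $|x-z|\le1$ and $s\ge0$. Then with $P_x^\omega$-probability at least $c_1$, the ball contains at least $c_1e^{(\beta-\lambda_d/R^2)s}$ particles at time $s$. In particular, $u\ge c_1$ within distance $1$ of any good point.
\end{lemma}

\begin{proof}
Let $\gamma=\beta-\lambda_d/R^2\ge\beta/2$, and let $\varphi$ be the Dirichlet ground state of the ball, with maximum $1$. Sum $e^{-\gamma s}\varphi$ over the particles whose ancestral lines have stayed in the ball. This sum has mean $\varphi(x)\ge c$. Since $\varphi^2\le\varphi$, the many-to-two formula \cite{HR} bounds its second moment by $1+2\beta\int_0^\infty e^{-\gamma r}dr\le5$. Apply the Paley--Zygmund inequality.
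\end{proof}

\subsection{The skeleton}

Good points exist almost surely, so $u>0$ everywhere. Conditioning on the first birth or death shows that $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and that
\begin{equation}\label{kpp}
\tfrac12\Delta u+\xi u=bu^2 .
\end{equation}
Hence $\frac{u(X_s)}{u(x)}\exp\int_0^s(\xi-bu)(X_r)dr$ is a $\mathbf P_x$-martingale. Let $Q_x$ be the law that has these densities.

Let $\widehat N_s$ be the number of particles at time $s$ whose progeny survives forever, and let $h(s)=P^\omega(\widehat N_s=1)$. Note that $S=\{\widehat N_s\ge1\}$.

\begin{lemma}\label{skel}
We have
\[
h(s)=\int p_s(0,y)u(y)\,dy=u(0)\,Q_0\big[e^{-\int_0^sbu(X_r)dr}\big].
\]
For $0<\theta<1/2$ and $n\ge1$,
\[
\widehat P^\omega(N_s\le2^n)\le\theta^{-n}\big(h(s)/u(0)\big)^{1-2\theta}.
\]
\end{lemma}

\begin{proof}
For a particle $v$ counted by $\widehat N_s$, let $n(v)$ be the number of surviving subtrees that branch off its ancestral line before time $s$. In the many-to-one formula \cite{HR}, subtrees leave the spine at rate $2b$ and survive independently with probability $u$. Thus, for $0\le\theta<1/2$,
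\[
E^\omega\sum_v\theta^{n(v)}=\mathbf E_0\big[e^{\int_0^s(\xi-2(1-\theta)bu)}u(X_s)\big]=u(0)\,Q_0\big[e^{-(1-2\theta)\int_0^sbu}\big].
\]
The case $\theta=0$ is the first claim. If $1\le\widehat N_s\le2^n$, we find $v$ with $n(v)\le n$ by following the smaller half at every split of the skeleton. The second claim now follows from the Markov and Jensen inequalities.
\end{proof}

\subsection{The quadratic form}

Let $\E$ be the quadratic form of $H$, and let $\mu(L)$ be the principal Dirichlet eigenvalue of $H$ in $B_L$. Test functions belong to $H^1$ and have compact support. By \eqref{kpp},
\begin{equation}\label{gs}
\E(uf)=\tfrac12\int u^2|\nabla f|^2+\int bu^3f^2 ,
\end{equation}
so $H\ge0$. Define
\[
G(x)=\mathbf E_x\int_0^\infty e^{-s-\int_0^sV(X_r)dr}\,u^2(X_s)\,ds .
\]

\begin{lemma}[Hardy-type inequality]\label{hardy}
We have $0<G\le u$, and for every test function $\phi$,
\[
\text{(a)}\ \int\phi^2\le C\int\big(\tfrac12|\nabla\phi|^2+(V+b)\phi^2\big),\qquad
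\text{(b)}\ \int u\phi^2\le C\E(\phi),\qquad
\text{(c)}\ \int\sqrt G\,\phi^2\le C\E(\phi).
\]
\end{lemma}

\begin{proof}
(a) Tile $\R^d$ by cubes of side $4a+2$. Each cube either contains a whole trap, or has $b=\beta$ on the unit ball around its center. In both cases $V+b$ dominates a function $w$ with $0\le w\le C$ whose integral over the cube is at least $c$. Apply Poincar\'e's inequality in each cube.

(b) Write $\phi=uf$ and test \eqref{kpp} against $u^2f^2$:
\[
\int u|\nabla u|^2f^2+\int Vu^3f^2=\int b(1-u)u^3f^2-\int u^2f\,\nabla u\cdot\nabla f .
\]
Young's inequality and \eqref{gs} give $\frac12\int u|\nabla u|^2f^2+\int Vu^3f^2\le\E(\phi)$. Now apply (a) to $u^{3/2}f$.

(c) The function $G$ is the minimal nonnegative solution of $(-\frac12\Delta+V+1)G=u^2$, and $u$ is a supersolution. So $G\le u$. Let $H_0=H-bu$ and $w=u-G/2\in[u/2,u]$. Since $H_0u=0$, we have $H_0w\ge(G-u^2)/2$, and hence $H_0w/w\ge G/(2u)-u$. The ground state representation with respect to $w$ gives $\E(\phi)\ge\int(G/(2u)-u)\phi^2$. Add $2\int u\phi^2$ to both sides, and use (b) together with $G/(2u)+u\ge\sqrt{2G}$.
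\end{proof}

Upper bounds on $\mu$ will come from approximate solutions of $A\phi=0$, where $A=-\frac12\Delta-\xi$. Let $\phi\ge0$ be a bounded test function such that $A\phi$ is a finite signed measure, and write $\|\cdot\|$ for total variation. Since $Au=-bu^2$, we have $\int bu^2\phi\le\|(A\phi)^-\|$. By Cauchy--Schwarz,
\begin{equation}\label{test}
\E(\phi)\le\|\phi\|_\infty\|A\phi\|+2\Big(\beta\,\|(A\phi)^-\|\int\phi^3\Big)^{1/2}.
\end{equation}
The right side depends only on the environment on the support of $\phi$.

\section{The quenched environment}

Put $M=\log L/\log_2L$ and $\ell=C_0(\log L)^{1/d}$, where $C_0$ is a large constant.

\begin{lemma}[An a.s.\ environment]\label{env}
Almost surely, the following hold for large $L$, uniformly in $x\in B_{3L}$.
\begin{enumerate}
\item[(a)] $B(x,\ell/2)$ contains $c\ell^d$ good points at mutual distances at least $2$, and $\omega(B(x,2\ell))\le C\log L$.
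\item[(b)] $\omega(B(x,2(\log L)^{1/(2d)}))\le CM$, so that $V(x)\le CM\le\log L$. For each fixed $R$, $\omega(B(x,R))\le(d+o(1))M$.
\item[(c)] For each fixed $\eta\in(0,1/2)$, $B(x,L^{1-\eta})$ contains a clearing of radius $R_0((1-2\eta)\log L)^{1/d}$.
\item[(d)] Let $d=2$, $\varrho=\sqrt{\log L}/\log_3L$ and $w(y)=\log_+(\varrho/(1+|y|))$. Then
\[
\int w(y)V(x+y)\,dy\le(1+o(1))\|W\|_1\log L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After slight changes of the radii, it suffices to consider $L=2^n$ and $x\in\mathbb Z^d$. By Borel--Cantelli, it is then enough to bound each failure probability by $L^{-d-c}$.

For (a), pack $c\,C_0^d\log L$ disjoint balls of radius $R_*+a$ into $B(x,\ell/2)$. They are free of Poisson points independently, each with a fixed probability, so Chernoff's bound applies if $C_0$ is large. The second half of (a), and (b), follow from $\PP({\rm Poisson}(m)\ge j)\le(em/j)^j$. In (c) there are $L^{d(1-\eta)-o(1)}$ independent candidates, and each succeeds with probability $L^{-d(1-2\eta)-o(1)}$.

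For (d), let $\tilde w(y)=\sup_{B(y,a+2)}w$. The integral is at most $\|W\|_1\sum_i\tilde w(x_i-x')$, where $x'$ is a lattice point nearest to $x$. For $p<2$,
\[
\mathbb E\,e^{p\sum_i\tilde w(x_i)}=e^{\nu\int(e^{p\tilde w}-1)}\le e^{C_p\varrho^2}=L^{o(1)} .
\]
Apply Markov's inequality with $p$ close to $2$.
\end{proof}

From now on, $\omega$ satisfies Lemma~\ref{env} and Proposition A.

\begin{lemma}[Growth from a distant point]\label{growth}
Fix $\eta>0$. For large $t$, all $|x|\le L_t$ and all $s\in[t-t/\log_2t,\,t]$,
\begin{gather}
E_x^\omega N_s\le e^{\beta s-(c_*-\eta)\sigma_t},\label{mean}\\
P_x^\omega\big(N_s\ge e^{\beta s-(c_*+\eta)\sigma_t}\big)\ge e^{-(\log t)^3},\qquad u(x)\ge e^{-(\log t)^3}.\label{seed}
\end{gather}
\end{lemma}

\begin{proof}
Let $L=L_t$. We have $E_x^\omega N_s\le e^{\beta s}\mathbf E_xe^{-\int_0^sV}$. So \eqref{mean} follows from \eqref{exit}, \eqref{semi} and Proposition A, used in $B_{2L}$.

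Let $y,z\in B_{2L}$ and $r\ge\max(1,|y-z|)$. Follow one line of descent along the tube of radius $1$ around the segment from $y$ to $z$. By Lemma~\ref{env}(b), a particle at $y$ has a descendant in $B(z,1)$ at time $r$ with probability at least $e^{-Cr\log L}$. Thus from $x$ we come within distance $1$ of a good point at time $\ell$ with probability at least $e^{-C(\log t)^2}$. With Lemma~\ref{ball}, this proves the bound on $u$.

Fix a small $\eta'>0$. With probability at least $c_1$, after a further time $L^{1-\eta'/2}$ there are $c_1\exp(\beta L^{1-\eta'/2}/2)$ particles in the clearing around that good point. Each of them has probability at least $\exp(-CL^{1-\eta'}\log L)$ of placing a descendant, a time $2L^{1-\eta'}$ later, within distance $1$ of the center of the clearing of Lemma~\ref{env}(c). So one of them succeeds with probability at least $1/2$. The time used so far is $o(\sigma_t)$. By Lemma~\ref{ball}, with conditional probability at least $c_1$,
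\[
\log N_s\ge\beta s-\big(c_*(1-2\eta')^{-2/d}+o(1)\big)\sigma_t . \qedhere
\]
\end{proof}

\begin{lemma}[From $\Gamma$ to $\mu$]\label{Gam}
The function $\Gamma$ is concave and nondecreasing on $[1,\infty)$, and
\begin{equation}\label{hG}
-\log h(s)=\Gamma(s)+O((\log s)^3).
\end{equation}
For large $L$ and $s\ge L$,
\begin{align}
\Gamma(s)&\le s\mu(L)+CL\log L,\label{Gup}\\
\Gamma(s)&\ge\min\{s\mu(L_s),\,s\}-C(\log s)^3,\label{Glow}\\
\Gamma(s)&\ge\min\{s\mu(L),\,cL/\log L\}-C(\log s)^3\qquad\text{if }d=1.\label{Glow1}
\end{align}
\end{lemma}

\begin{proof}
Write $p_s=p_s(0,\cdot)$. Then $e^{-2\Gamma(s)}=\|p_s\|_2^2=\|e^{-(s-1)H}p_1\|_2^2$. By the spectral theorem, this is log-convex and nonincreasing in $s$. In particular $\Gamma(s+1)\le\Gamma(s)+C$ and $\Gamma(s)\le Cs$. By Lemma~\ref{skel}, \eqref{exit} and \eqref{seed},
\begin{gather*}
h(s)\le CL_s^{d/2}\|p_s\|_2+e^{-s\log s},\\
\|p_{s+1}\|_2\le C\|p_s\|_1\le Ce^{(\log s)^3}h(s)+Ce^{-s\log s}.
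\end{gather*}
This proves \eqref{hG}.

Let $\phi\geq 0$ be the normalized ground state of $H$ in $B_L$. Then
\[
\|p_s\|_2\ge\langle p_s,\phi\rangle\ge e^{-(s-L)\mu(L)}\langle p_L,\phi\rangle .
\]
Restricting to Brownian bridges inside $B_{3L}$ gives $p_L\ge e^{-CL\log L}$ on $B_L$. Also $\|\phi\|_1\ge1/\|\phi\|_\infty\ge c$ by \eqref{semi}. This proves \eqref{Gup}.

By Lemma~\ref{skel} and \eqref{semi}, for any $L$,
\[
h(s)\le CL^{d/2}e^{-(s-1)\mu(L)}+u(0)\,Q_0\big[e^{-\int_0^sbu};\tau_L\le s\big].
\]
For $L=L_s$, the last term is bounded by \eqref{exit}, which gives \eqref{Glow}. If $d=1$, a path that leaves $B_L$ passes $cL/\log L$ good points at mutual distances at least $2$. From a good point, the $Q$-process stays within distance $1$ for a unit of time with probability at least $c$, because its density is at least $c_1$ on this event. In that case $\int bu$ increases by at least $\beta c_1$. By the strong Markov property, the last term is at most $2e^{-cL/\log L}$, which gives \eqref{Glow1}.
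\end{proof}

\section{Nearly critical clearings}

We now estimate $\mu(L)$. We write $f\lesssim g$ for $f\le(\log L)^Cg$.

\subsection{Lower bounds}

\begin{proposition}\label{P1}
For every $W$ and all large $L$, we have $\mu(L)\ge L^{-C}$ if $d=1$, and $\mu(L)\ge e^{-(\kappa_++o(1))\psi_d(L)}$ if $d\ge2$.
\end{proposition}

\begin{proof}
Let $F=-\log G\ge0$. By Lemma~\ref{hardy}(c),
\begin{equation}\label{muF}
\mu(L)\ge c\exp\big(-\tfrac12\sup\nolimits_{B_L}F\big).
\end{equation}

\textbf{Step 1: an eikonal inequality.} Fix $r\in(0,1/4)$ and a smooth $\zeta$ supported in $B_r$ with $\int\zeta^2=1$. Put $F_r=F*\zeta^2$ and $V_r=V*\zeta^2$. We have
\[
|\nabla F|^2-\Delta F=\Delta G/G\le2(V+1).
\]
Convolve with $\zeta^2$, integrate the term $\Delta F$ by parts, and use the Young and Jensen inequalities. This gives
\begin{equation}\label{eik}
(1-r)|\nabla F_r|^2\le2V_r+C_r .
\end{equation}

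Let $x\in B_{2L}$ and $s=r/\sqrt M$. We have $G(x)\ge\mathbf E_x[e^{-\int_0^s(V+1)}G(X_s)]$. Restrict to paths in $B(x,1)$, where $V\le CM$. For large $L$, the resulting kernel at $(x,y)$ is at least $e^{-Cr\sqrt M}\zeta^2(x-y)$. By Jensen's inequality,
\begin{equation}\label{FFr}
F\le F_r+Cr\sqrt M\quad\text{on }B_{2L},\qquad\text{with $C$ independent of $r$.}
\end{equation}

By Lemma~\ref{ball}, $F\le C$ within distance $1/2$ of a good point. Hence $F_r\le C$ on a fixed fraction of $B(x,\ell)$. By \eqref{eik} and Lemma~\ref{env}(a), the mean of $|\nabla F_r|^2$ over this ball is at most $C_r$. By Poincar\'e's inequality, the mean of $F_r$ over it is at most $C_r\ell$.

Let $\bar F_r(x,R)$ be the mean of $F_r$ over the sphere $\partial B(x,R)$. Since $F_r\geq0$, some $R\in[\ell/2,\ell]$ has $\bar F_r(x,R)\le C_r\ell$. Integrating \eqref{eik} along rays, we get for $0\le R\le\ell/2$
\begin{equation}\label{ray}
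\bar F_r(x,R)\le C_r\ell+\frac1{(1-r)d\omega_d}\int_{R<|y|<\ell}\frac{\sqrt{2V_r(x+y)}}{|y|^{d-1}}\,dy .
\end{equation}

\textbf{Step 2: $d=1$ and $d=2$.} Take $R=0$. If $d=1$, Cauchy--Schwarz and Lemma~\ref{env}(a) give $F\le C\log L$ on $B_L$, and \eqref{muF} proves the claim.

Let $d=2$. The region $|y|\le1$ contributes $O(\sqrt M)$ to \eqref{ray}. By Cauchy--Schwarz, the region $|y|>\varrho/10$ contributes $O(\sqrt{\log L\,\log(10\ell/\varrho)})$. These two terms and $\ell$ are $o(\psi_2(L))$. For the remaining region, note that
\[
\int_{1<|y|<\varrho/10}\frac{dy}{|y|^2w(y)}\le(2\pi+o(1))\log_3L .
\]
By Cauchy--Schwarz and Lemma~\ref{env}(d), this region contributes at most
\[
\frac{1+o(1)}{2\pi(1-r)}\big(2\|W\|_1\log L\cdot2\pi\log_3L\big)^{1/2}=\frac{2\kappa_++o(1)}{1-r}\,\psi_2(L).
\]
Use \eqref{FFr} and \eqref{muF}, and let $r\to0$.

\textbf{Step 3: $d\ge3$.} Split the integral in \eqref{ray} at $|y|=1$ and at $|y|=(\log L)^{1/(2d)}$. Cauchy--Schwarz and Lemma~\ref{env}(a),(b) give, for each fixed $R\ge0$,
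\begin{equation}\label{sph}
\bar F_r(x,R)\le\big(C(1+R)^{1-d/2}+o(1)\big)\sqrt M .
\end{equation}

Suppose that $\mu(L)\le e^{-\kappa'\sqrt M}$ along a sequence $L\to\infty$. Let $0<\kappa''<\kappa'$ and $E=\{F\le2\kappa''\sqrt M\}$. The normalized ground state $\phi$ satisfies $\frac12\|\nabla\phi\|_2^2\le\beta+o(1)$. By Lemma~\ref{hardy}(c), it also satisfies $M\int_E\phi^2\to0$.

Fix $R$. Multiply $\phi$ by the translates of a smooth cutoff of radius $R$, and average over the translates. We find $x_L\in B_{2L}$ and a normalized $\phi_L\in H_0^1(B(x_L,R))$ such that
\[
\tfrac12\|\nabla\phi_L\|_2^2+M\int_E\phi_L^2\le\beta+CR^{-2}+o(1).
\]
Move $x_L$ to the origin and pass to a subsequence. Then $\phi_L\to\phi_\infty$ weakly in $H^1$ and strongly in $L^2$. By \eqref{eik} and \eqref{sph}, we may also assume that $F_r/\sqrt M\to f\ge0$ locally uniformly.

By \eqref{eik} and Lemma~\ref{env}(b), $\int|\nabla f|^2\le2d\|W\|_1/(1-r)$. By \eqref{sph}, the spherical means of $f$ vanish at infinity, so $f\in L^{2d/(d-2)}$. By \eqref{FFr}, $\phi_\infty=0$ a.e.\ on $\{f<2\kappa''-Cr\}$. By the Faber--Krahn inequality, the set $\{f\ge2\kappa''-Cr\}$ therefore has at least the volume of a ball of radius $r_R=(\lambda_d/(\beta+CR^{-2}))^{1/2}$. Balls minimize capacity among sets of given volume \cite{PS}, so for small $r$
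\[
(2\kappa''-Cr)^2\,d(d-2)\omega_d\,r_R^{d-2}\le\frac{2d\|W\|_1}{1-r}.
\]
Letting $r\to0$, $R\to\infty$ and $\kappa''\uparrow\kappa'$ gives $\kappa'\le\kappa(r_\beta)$.
\end{proof}

\subsection{Building a wall in $d\ge2$}

\begin{proposition}\label{P2}
If $d\ge2$ and $\{W>0\}$ is convex, then almost surely $\mu(L)\le e^{-(\kappa_-+o(1))\psi_d(L)}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the profile.} Fix $r>r_\beta$ and a small $\eta>0$. If $d=2$, define $R$ by $R+a=\sqrt{\log L}/(\log_2L)^2$. If $d\ge3$, let $R$ be a large constant. Put $m(s)=0$ for $s<r+a$, and for $r+a\le s\le R+a$ put
\[
m(s)=\begin{cases}\dfrac{(1-\eta)\log L}{2\pi\log_3L}\Big(s\log\dfrac{\sqrt{\log L}}s\Big)^{-2},&d=2,\\[3mm]
(1-\eta)(d-2)\,\omega_d^{-1}(r+a)^{d-2}Ms^{2-2d},&d\ge3.\end{cases}
\]
On this interval $m$ is decreasing, and $(\log_2L)^2\le m\le\log L$.

Let $\mathbb Q$ be the Poisson law on $B_{R+a}$ with intensity $m(|x|)$. Its entropy relative to $\PP$ is
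\begin{equation}\label{ent}
\int_{B_{R+a}}\Big(m\log\frac m\nu-m+\nu\Big)\le(1-\eta+o(1))\,d\log L .
\end{equation}
For $d\ge3$, this holds because $\int m\le(1-\eta)dM$ and $m/\nu\le\log L$. For $d=2$, use $\log(m(s)/\nu)\le2\log(\sqrt{\log L}/s)$ and
\[
\int_{r+a}^{R+a}\frac{ds}{s\log(\sqrt{\log L}/s)}=(1+o(1))\log_3L .
\]

Let $\Sigma=B_R\setminus B_{r+2a}$. Put $\Phi=0$ on $B_{r+2a}$, and on $\Sigma$ put
\[
\Phi(x)=(1-\eta)\int_{r+3a}^{|x|+a}\sqrt{2\|W\|_1m(s)}\,ds .
\]
Define $\delta$ by requiring $\Phi=2\log(1/\delta)$ on $\partial B_{R-1}$. Integration gives $\log(1/\delta)=(\tilde\kappa+o(1))\psi_d(L)$ for a constant $\tilde\kappa$. As $\eta\to0$, $r\downarrow r_\beta$ and (for $d\ge3$) $R\to\infty$, $\tilde\kappa$ tends to a limit that is at least $\kappa_-$. For $d\geq3$ this uses $(r+3a)^2/(r+a)\le r+9a$. It therefore suffices to prove $\mu(L)\lesssim\delta$.

\textbf{Step 2: the cost of the wall.} For $x\in\Sigma$, the $\mathbb Q$-mean of $V(x)$ is at least $\|W\|_1m(|x|+a)$. Let
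\[
E=\{x\in\Sigma:V(x)<(1-\eta)\|W\|_1m(|x|+a)\}.
\]
Chernoff's bound gives $\mathbb Q(x\in E)\le e^{-c(\log_2L)^2}$. Let $\mathcal A$ be the event that $\omega(B_{r+a})=0$, $\omega(B_{R+a})\le(\log L)^3$ and $|E|\le(\log L)^{-2d}$. Then $\mathbb Q(\mathcal A)\to1$. The entropy inequality bounds $\mathbb Q(\mathcal A)\log(1/\PP(\mathcal A))$ by $\log2$ plus \eqref{ent}. Hence $\PP(\mathcal A)\ge L^{-d+\eta}$.

When $|E|\le(\log L)^{-2d}$, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\int_Eg^2\le C(\log L)^{-2}\|g\|_{H^1}^2 .
\end{equation}

\textbf{Step 3: tuning to criticality.} Choose $n$ points of $B_{r+3a}$ whose traps cover $B_{r+2a}$; here $n$ does not depend on $L$. Take $\omega\in\mathcal A$ and add points $y=(y_1,\dots,y_n)\in(B_{r+4a})^n$. This can only shrink $E$. Let $\lambda(y)$ be the resulting principal Dirichlet eigenvalue of $A$ in $B_R$.

If all the $y_i$ lie on $\partial B_{r+2a}$, then $B_r$ is a clearing, and $\lambda(y)\le\lambda_d/r^2-\beta<0$. For the covering choice, $-\xi\ge\one_\Sigma-(1+\beta)\one_E$. Then Poincar\'e's inequality and \eqref{sob} give $\lambda(y)\ge c>0$.

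For every $y$ we have $\lambda(y)\le\lambda_d/r^2+n\|W\|_\infty$. So the normalized ground state satisfies $\|\phi\|_\infty+\|\nabla\phi\|_2\le C$. Moving one point by a vector $z$ changes $\int V\phi^2$ by at most $\|W\|_\infty|z|\,\|\nabla(\phi^2)\|_1\le C|z|$. By convexity of the trap, it changes $K$ on a set of volume at most $C|z|$. Thus $\lambda$ is Lipschitz, uniformly in $\omega\in\mathcal A$ and $L$. By the intermediate value theorem, the set $\{y:0\le\lambda(y)\le\delta\}$ has volume at least $c\delta^{nd}$.

Let $\mathcal B$ be the event that $\omega(B_{R+a})\le2(\log L)^3$, that $|E|\le(\log L)^{-2d}$, and that the principal eigenvalue $\lambda$ of $A$ in $B_R$ lies in $[0,\delta]$. Mecke's formula \cite{LP} gives
\[
(2(\log L)^3)^n\,\PP(\mathcal B)\ge\nu^n\int\PP\Big(\omega+\sum_i\delta_{y_i}\in\mathcal B\Big)dy\ge c\delta^{nd}\,\PP(\mathcal A).
\]
Since $\delta=L^{-o(1)}$, we get $\PP(\mathcal B)\ge L^{-d+\eta/2}$. The ball $B_L$ contains $L^{d-o(1)}$ disjoint translates of $B_{R+a}$. By Borel--Cantelli, almost surely, for all large $L$, one of the corresponding translates of $\mathcal B$ occurs.

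\textbf{Step 4: the test function.} On $\mathcal B$, let $\phi$ be the normalized ground state of $A$ in $B_R$, and let $g=e^\Phi\phi$. Agmon's identity reads
\[
\tfrac12\int|\nabla g|^2=\int\big(\xi+\lambda+\tfrac12|\nabla\Phi|^2\big)g^2 .
\]
The bracket is at most $\beta+1$ on $B_{r+2a}$, where $g=\phi$. It is at most $-1$ on $\Sigma\setminus E$, and at most $C\log L$ on $E$. So \eqref{sob} gives $\|g\|_{H^1}\le C$. Hence the $H^1$ norm of $\phi$ on $B_R\setminus B_{R-1}$ is $\lesssim\delta^2$.

Take a smooth cutoff $\chi$ in $B_R$, equal to $1$ on $B_{R-1}$, with bounded first and second derivatives. Then $\|\chi\phi\|_2\to1$, and $A(\chi\phi)=\lambda\chi\phi+e$ with $\|e\|_1\lesssim\delta^2$. Since $0\le\lambda\le\delta$, \eqref{test} gives $\E(\chi\phi)\lesssim\delta$, whatever the environment outside $B_{R+a}$.
\end{proof}

\subsection{The case $d=1$}

Here $\{W>0\}$ is an interval, and we put $k=\sqrt{2\beta}$. The set $\overline K$ consists of \emph{clusters} $[l_j,r_j]$. They are separated by \emph{gaps} $(r_j,l_{j+1})$ of lengths $g_j$. Starting from the first cluster that begins to the right of $0$, the clusters (with their potentials) are i.i.d., the $g_j$ are exponential with parameter $\nu$, and all are independent. The same is true on both sides of a typical gap, under the Palm law.

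A positive solution of $Ay=0$ is convex on clusters and is a concave sinusoid on gaps. Call $[l_i,r_j]$ an \emph{$s$-barrier} if the solution with $y(l_i)=1$ and $y'(l_i)=0$ is positive on $[l_i,r_j]$ and satisfies $y'(r_j)\ge s$. Thus $p(s):=\PP(Y\ge s)$ is the probability that a given cluster begins an $s$-barrier. By constancy of the Wronskian, the definition is unchanged if the interval is read from right to left.

Let $s\ge1$ and $R\ge1$. If the shortest $s$-barrier beginning at $l_i$ has length at most $R$, then $y'$ is maximal at its end. So on this barrier
\begin{equation}\label{minb}
y\le(R+1)\,y'(r_j).
\end{equation}

\begin{lemma}\label{alpha}
We have $p(s)=s^{-\alpha+o(1)}$ for some $\alpha\in(0,\infty)$. The probability that a given cluster begins an $s$-barrier of length at most $(\log s)^2$ is also $s^{-\alpha+o(1)}$. So is the probability that it ends one.
\end{lemma}

\begin{proof}
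A barrier contains no gap of length at least $\pi/k$. So it ends before the first spacing larger than $\pi/k+2a$ between Poisson points, and the number $n$ of points before that spacing is geometric. The length of the barrier is at most $Cn$, and $\log Y\le Cn$ by Gronwall's inequality. Hence the length has an exponential tail, and $p(s)\le Cs^{-c}$.

Let $p(s,R)$ be the probability of beginning an $s$-barrier of length at most $R$. Follow the shortest such barrier by a gap of length in $[c/R,2c/R]$, with $c$ small. By \eqref{minb}, at the end of this gap we have $y'\ge0$ and $y\ge c's/R$. From there on, the ratio of $y$ to the solution restarted with data $(1,0)$ is nondecreasing. It follows that
\[
p(c'ss'/R)\ge c''R^{-1}p(s,R)\,p(s')\qquad\text{for all }s'>0 .
\]
When $c's>R$, iteration gives
\[
\limsup_{s'\to\infty}\frac{-\log p(s')}{\log s'}\le\frac{-\log(c''p(s,R)/R)}{\log(c's/R)} .
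\]
A single cluster of bounded length with many points is an $s$-barrier, so the left side is finite. Now take $R=(\log s)^2$, for which $p(s,R)/p(s)\to1$. Letting $s\to\infty$ along a sequence that realizes the $\liminf$ shows that the limit exists.

Finally, a barrier of length at most $R$ has at most $CR$ clusters. So the probabilities of beginning one and of ending one agree up to a factor $CR$.
\end{proof}

\begin{proposition}\label{P3}
If $d=1$ and $\{W>0\}$ is an interval, then almost surely $\mu(L)=L^{-1/(1+4\alpha)+o(1)}$.
\end{proposition}

\begin{proof}
Let $\delta=L^{-\gamma}$. The relevant configuration consists of two $\delta^{-2}$-barriers around a gap whose length is tuned to precision $\delta$. It has probability $\delta^{1+4\alpha+o(1)}$.

\medskip
\textbf{Part 1: upper bound.} Let $\gamma<1/(1+4\alpha)$, $s=\delta^{-2}$ and $R=(\log s)^2$. By Lemma~\ref{alpha}, there is a deterministic $n_-\le CR$ such that, with probability $s^{-\alpha+o(1)}$, $n_-$ given consecutive clusters form the shortest $s$-barrier from their left end, and its length is at most $R$. Choose $n_+$ in the same way, reading from right to left. Suppose that two such blocks are separated by a single gap.

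Continue the solution on the left block into this gap. By \eqref{minb}, it reaches its peak after a distance $g_-\in[c/R,\pi/(2k)]$. Normalize the peak to $1$. The solution is then $\lesssim1$ on the block, and at most $k\delta^2$ at the outer end. Do the same from the right, obtaining $g_+$.

With conditional probability at least $c\delta$, the gap has length $g_-+g_+-2e$ with $0\le e\le\delta$. The two solutions then meet at height $\cos ke$, with slopes $\pm k\sin ke$. Glue them there. At the two outer ends, extend the result linearly to zero over unit intervals. We obtain $\phi\ge0$ with $\phi\lesssim1\lesssim\|\phi\|_2$. The measure $A\phi$ is the sum of a positive point mass of size at most $C\delta$ and a measure of total variation $\lesssim\delta^2$. By \eqref{test}, $\E(\phi)\lesssim\delta$.

For small $c$, the first $cL$ clusters to the right of $0$ eventually lie in $(0,L-1)$. They provide $L^{1-o(1)}$ independent trials, each with success probability at least $\delta^{1+4\alpha+o(1)}$. By Borel--Cantelli, $\mu(L)\lesssim\delta$ for all large $L$.

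\medskip
\textbf{Part 2: lower bound.} Let $\gamma>1/(1+4\alpha)$, and suppose that $L$ is large and $\mu(L)\le\delta$. Put $\eta=(\log L)^{-3}$.

\emph{Step 1: localization.} On $B_{3L}$ we have $u>0$ and $u''\le2u\log L$. The Riccati equation for $u'/u$ then gives $|u'/u|\le\sqrt{2\log L}+1$ on $B_{2L}$. Multiply the normalized ground state of $H$ in $B_L$ by $\min\{1,(2-2u/\eta)_+\}$. By \eqref{gs} and Lemma~\ref{hardy}(b), we obtain $\phi_0\in H_0^1(\{u<\eta\})$ with $\|\phi_0\|_2\ge1/2$ and $\E(\phi_0)\lesssim\delta$.

Lemma~\ref{hardy}(a) gives, for every test function,
\begin{equation}\label{gapmass}
c\int\phi^2\le\E(\phi)+2\int b\phi^2 .
\end{equation}
Hence some component $I=(x_-,x_+)$ of $\{u<\eta\}$ that meets $B_L$ satisfies
\[
\lambda:=\inf_{\phi\in H_0^1(I)}\frac{\E(\phi)}{\int b\phi^2}\lesssim\delta .
\]
Neither $I$ nor a cluster can contain a good point. So $I$ and the nearby clusters have length at most $C\log L$.

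Let $\phi>0$ be the minimizer, with $\|\phi\|_2=1$. It satisfies $H\phi=\lambda b\phi$ in $I$, and $\|\phi\|_\infty\le C$. By \eqref{gapmass}, there is a point $x_0$ in some gap, say gap $j$, with $\phi(x_0)\gtrsim1$. Since $Hu=bu^2$, Green's formula gives
\[
\lambda\int_Ibu\phi=\int_Ibu^2\phi+\frac\eta2\big(|\phi'(x_-)|+|\phi'(x_+)|\big).
\]
As $\lambda u-u^2\le\lambda^2/4$, we get $|\phi'(x_\pm)|\lesssim\delta^2$. By Cauchy--Schwarz, we also get $\int bu\phi\le\lambda\int b\phi\lesssim\delta$. In $I$ we have $A\phi=b(\lambda-2u)\phi$. Extending $\phi$ by zero, we conclude:
\begin{equation}\label{tuned}
\text{some test function has }\|\phi\|_\infty\le C,\quad \|A\phi\|\lesssim\delta,\quad\text{and }\phi\gtrsim1\text{ somewhere in gap }j.
\end{equation}

\emph{Step 2: the gap is tuned.} We show that \eqref{tuned} has conditional probability $\lesssim\delta$, given everything except $g_j$. Suppose that it holds for two lengths $g$ and $\tilde g$, with functions $\phi$ and $\tilde\phi$.

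Align the two environments at the left end of the gap. The Wronskian of $\phi$ and $\tilde\phi$ vanishes far to the left, and its derivative is $-2(\phi A\tilde\phi-\tilde\phi A\phi)$. So it is $\lesssim\delta$ in absolute value at the left end of the gap. The same holds at the right end, after aligning there.

Across the gap, the vector $(k\phi,\phi')$ rotates at angular speed $k$, up to an error $\lesssim\delta$, and its length is $\gtrsim1$. Therefore $|\sin k(g-\tilde g)|\lesssim\delta$. All admissible lengths thus lie within distance $\lesssim\delta$ of one translate of $(\pi/k)\mathbb Z$, which proves the claim.

\emph{Step 3: there are barriers on both sides.} Let $\theta=1-2\eta$ and $\xi_\theta=\theta b-V$. In this step, ``solution'' refers to $\frac12y''+\xi_\theta y=0$. On $I$ we have $\xi_\theta\le\xi+b(\lambda-2u)$. By Sturm comparison, the solution with data $(0,1)$ at $x_-$ dominates $\phi/\phi'(x_-)$. So it is positive on $(x_-,x_0]$, and it is $\gtrsim\delta^{-2}$ at $x_0$.

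Let $\tilde y$ be the solution with data $(0,-1)$ at $x_0$. By constancy of the Wronskian, $\tilde y>0$ on $[x_-,x_0)$ and $\tilde y(x_-)\gtrsim\delta^{-2}$. So $-\tilde y'\gtrsim\delta^{-2}$ at some point of this interval. By convexity on clusters and concavity on gaps, we may move this point to some $l_i$ with $i\le j$, keeping $\tilde y>0$ on $[l_i,x_0)$. Here $x_0-l_i\le C\log L$.

Using the Wronskian again, the solution $y$ with data $(1,0)$ at $l_i$ is positive on $[l_i,x_0]$, and $y(x_0)=-\tilde y'(l_i)$. Hence $y'\gtrsim\delta^{-2}$ at some $r_{i'}$ with $i\le i'\le j$.

We have found an $s$-barrier for $\xi_\theta$ with $s=\delta^{-2}(\log L)^{-C}$. It lies to the left of gap $j$ and within distance $C\log L$ of it, and $V\le\log L$ on it. The mirror argument gives such a barrier on the right.

\emph{Step 4: removing $\theta$.} Multiply the lengths of all gaps in such a barrier by $\theta$. We claim that the result is an $s/2$-barrier for $\xi$. Let $v$ and $v_1$ be the logarithmic derivatives of the old and new solutions, both viewed as functions of the old coordinate. Let $\pi_\theta$ equal $\theta$ on gaps and $1$ on clusters. Then $v$ and $v_1$ start from $0$, and
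\[
v'=-2\xi_\theta-v^2,\qquad v_1'=-2\xi_\theta-\pi_\theta v_1^2 .
\]
Hence $v_1\ge v$ and $v\le\sqrt{2\log L}$. The logarithm of the new solution at the end of the barrier is
\[
\int\pi_\theta v_1\ge\int v-C\eta(\log L)^{3/2}=\int v-o(1),
\]
and the claim follows.

There are at most $C\log L$ gaps in the barrier. The density of the law of the shrunk lengths, relative to the original law, is therefore at most $\theta^{-C\log L}\le2$. Summing over the positions of the barrier, each of the two events in Step 3 has probability $\lesssim p(s/2)=\delta^{2\alpha+o(1)}$.

These two events are independent of each other and of $g_j$. By Step 2, the expected number of gaps beginning in $B_{2L}$ that have all three properties is at most $L\delta^{1+4\alpha+o(1)}$. This is summable along $L=2^n$. Borel--Cantelli and the monotonicity of $\mu$ complete the proof.
\end{proof}

\section{Proofs of the theorems}

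\subsection{Proof of Theorem~\ref{T2}}

By Proposition~\ref{P1} and \eqref{Glow}, $\Gamma(s)\ge s^{1-o(1)}$ if $d\ge2$. If $d=1$, apply \eqref{Glow1} with $L$ a small power of $s$. In all cases $\Gamma(s)\ge s^c$ for large $s$.

Fix a small $\eta>0$, and put
\[
T=\varepsilon\sigma_t/\beta,\qquad T_\pm=(1\pm\eta)T,\qquad n=\lceil(\log t)^4\rceil .
\]
By \eqref{exit}, the probability that some particle leaves $B_{L_t}$ by time $t$ is at most $e^{-t\log t}$. This is negligible, because $\Gamma(T_\pm)\le Ct$.

\textbf{Upper bound.} Suppose that at time $T_-$ there are more than $2^n$ particles, all in $B_{L_t}$. Apply \eqref{seed} with $\eta\varepsilon$ in place of $\eta$. Independently, each particle has probability at least $e^{-(\log t)^3}$ of producing $e^{\beta t-(c_*+\varepsilon)\sigma_t}$ descendants at time $t$. The probability that all of them fail is less than $e^{-t^2}$. By Lemma~\ref{skel}, for every $\theta\in(0,1/2)$,
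\[
\widehat P^\omega(D_t<-\varepsilon)\le\theta^{-n}\big(h(T_-)/u(0)\big)^{1-2\theta}+Ce^{-t\log t}.
\]
By \eqref{hG}, the right side is at most $\exp[-(1-2\theta-o(1))\Gamma(T_-)]$.

\textbf{Lower bound.} Let $\mathcal A$ be the event that $1\le N_{T_+}\le2^n$ and that all particles at time $T_+$ are in $B_{L_t}$. Given $N>2^n$ particles in $B_{L_t}$, the probability that exactly one has surviving progeny is at most
\[
N\big(1-e^{-(\log t)^3}\big)^{N-1}\le e^{-t^2}.
\]
Therefore $P^\omega(\mathcal A)\ge h(T_+)/2$.

On $\mathcal A$, condition on the process up to time $T_+$. By \eqref{seed}, $S$ has conditional probability at least $e^{-(\log t)^3}$. By \eqref{mean} and Markov's inequality, $\{D_t\ge-\varepsilon\}$ has conditional probability at most $e^{-\eta\varepsilon\sigma_t/2}$. Hence
\[
\widehat P^\omega(D_t<-\varepsilon)\ge\tfrac14e^{-(\log t)^3}h(T_+)=\exp[-(1+o(1))\Gamma(T_+)].
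\]

By concavity, $\Gamma(T_+)\le(1+\eta+o(1))\Gamma(T)$ and $\Gamma(T_-)\ge(1-\eta-o(1))\Gamma(T)$. Letting $\eta,\theta\to0$ proves the formula for $\widehat P^\omega(D_t<-\varepsilon)$.

Finally, \eqref{mean} gives $\widehat P^\omega(D_t>\varepsilon)\le e^{-(\beta-o(1))T}$. In a clearing the potential of $H$ is at most $\beta$, so $\mu(L)\le\beta+o(1)$ by Lemma~\ref{env}(c). Then \eqref{Gup} with $L=\sqrt T$ gives $\Gamma(T)\le(\beta+o(1))T$. So upper deviations do not change the formula. \qed

\subsection{Proof of Theorem~\ref{T1}}

Fix $\varepsilon>0$. By Theorem~\ref{T2}, $\sum_n\widehat P^\omega(|D_n|>\varepsilon)<\infty$, so $D_n\to0$ almost surely along the integers. It remains to interpolate. By comparison with a Yule process, for every bounded stopping time $\tau$ the conditional mean of $\sup_{s\le1}N_{\tau+s}$ is at most $e^\beta N_\tau$.

Take $\tau=n$. With \eqref{mean}, this shows that $P^\omega(\sup_{[n,n+1]}D_t>\varepsilon)\le e^{-\varepsilon\sigma_n/2}$ for large $n$.

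Next, let $\tau$ be the first time in $[n,n+1]$ at which $\log N_\tau<\beta n-(c_*+2\varepsilon)\sigma_n$. By Markov's inequality, the probability that such a time exists and $D_{n+1}\ge-\varepsilon$ is at most $e^{-\varepsilon\sigma_n/2}$.

Both bounds are summable. Since $P^\omega(S)>0$, Borel--Cantelli gives $\limsup_{t\to\infty}|D_t|\le2\varepsilon$ $\widehat P^\omega$-almost surely, and $\varepsilon$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{T3}}

For $d=1$, Lemma~\ref{alpha} gives the existence of $\alpha$. Take $L=s^{(1+4\alpha)/(2+4\alpha)}$. Proposition~\ref{P3} gives $s\mu(L)=L^{1+o(1)}$, so (i) follows from \eqref{Gup} and \eqref{Glow1}.

For $d\ge2$, note that $\psi_d(L)/\psi_d(s)\to1$ whenever $L=s^{1+o(1)}$. The lower bound on $\Gamma$ follows from \eqref{Glow} and Proposition~\ref{P1}. The upper bound follows from Proposition~\ref{P2} and \eqref{Gup}, with $L=se^{-2\kappa_-\psi_d(s)}$.

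The last assertion follows from Theorem~\ref{T2}, because powers of $\log t$ are absorbed in the error terms. \qed

\section{Further problems}

\noindent\textbf{Problem 1: The constant in $d\ge3$.} Theorem~\ref{T3} identifies the constant in $d=1$ and $d=2$. In $d\ge3$ it gives the order of $\log(s/\Gamma(s))$, but the constant only up to the factor $\kappa_+/\kappa_-=(1+9a/r_\beta)^{(d-2)/2}$, which tends to $1$ as $a\sqrt\beta\to0$. We have not proved that the limit exists.

\medskip
\noindent\textbf{Problem 2: A deterministic rate.} The rate $\Gamma$ in Theorem~\ref{T2} depends on $\omega$. Is it asymptotically equivalent to a deterministic function?

\medskip
\noindent\textbf{Problem 3: Hard obstacles.} Our walls rely on the summation of overlapping traps, and our lower bounds on $\mu$ rely on the traps being penetrable. The hard obstacle problem of \cite{Oz23} is not covered here.

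\end{document}
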